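\documentclass[a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,enumitem}
\setlist[enumerate]{label=\upshape(\alph*),itemsep=2pt}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\res}{res}
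\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Cellularity for KLR algebras and minuscule covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide which dominant weights have cellular cyclotomic KLR algebras, in all finite and affine types and for every Dynkin diagram without triangles. The weight must be a sum of fundamental weights that become minuscule in the universal cover of the diagram. For these weights we construct homogeneous cellular bases over any commutative ring, and for all other weights cellularity fails over every field. This corrects the cellularity theorem of Mathas and Tubbenhauer in types $B$, $A^{(2)}$, $D^{(2)}$. We also show that KLR algebras of affine type $E$ need not be graded affine cellular, which disproves a conjecture of Kleshchev, Loubert and Miemietz.
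\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Khovanov--Lauda \cite{KL} and Rouquier \cite{Ro} attached graded algebras $\R_n$, the \emph{KLR algebras}, to every symmetrizable Dynkin diagram $\Gamma$. A dominant weight $\Lambda$ determines finite dimensional \emph{cyclotomic quotients} $\R_n^\Lambda$, which categorify the simple module $V(\Lambda)$ \cite{KK}. These quotients are idempotent truncations of Webster's cyclotomic \emph{(weighted) KLRW algebras} \cite{We1,We2}.

Kleshchev, Loubert and Miemietz \cite[Introduction]{KLM} conjectured that every $\R_n$ is graded affine cellular and that every $\R_n^\Lambda$ is graded cellular. The first statement holds in finite type \cite{KlLo}. The second holds in types $A^{(1)}_e$ \cite{HM,Bo} and $C^{(1)}_e$ \cite{EM,MT1}. It is known to fail for certain algebras of types $D$ and $E$ that are Morita equivalent to zigzag algebras; see \cite{KM,ET,MT3}, where the last paper credits Evseev and Kleshchev for affine type $D$.

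For types $B_{\Z_{\geq0}}$, $A^{(2)}_{2e}$ and $D^{(2)}_{e+1}$, Mathas and Tubbenhauer \cite{MT2} state that the weighted KLRW algebras have homogeneous affine sandwich cellular bases that descend to all cyclotomic quotients. The sandwiched algebras of these quotients are tensor powers of the dual numbers, so the quotients would be cellular. Finite types are treated in \cite{MT3}, using more general sandwiched algebras.

In this paper we find the exact range of cellularity. Most of the cases in \cite{MT2} lie outside it, and \emph{the cyclotomic statement of \cite{MT2} is false}: Example~\ref{E:B3} is a counterexample with five strings. The correct condition involves a tree $T$ that covers $\Gamma$. Call a vertex of $\Gamma$ \emph{cover minuscule} if it appears in the last column below, and call $\Lambda$ cover minuscule if it is supported on such vertices.
\begin{equation}\label{Eq:Table}
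\begin{array}{lll}
\toprule
\Gamma & T & \text{cover minuscule vertices}\\
\midrule
A_e,\ C_e & A_e,\ A_{2e-1} & \text{all}\\
A^{(1)}_e,\ C^{(1)}_e & \text{the infinite path} & \text{all}\\
B_e & D_{e+1} & \text{the two ends}\\
D_e & D_e & \text{the three ends}\\
E_6 & E_6 & \text{the ends of the two long arms}\\
E_7 & E_7 & \text{the end of the longest arm}\\
F_4 & E_6 & \text{the short end}\\
G_2 & D_4 & \text{the short vertex}\\
\text{any other connected diagram} & & \text{none}\\
\bottomrule
\end{array}
\end{equation}
Cellularity always refers to the diagrammatic antiinvolution. We prove the following.
\begin{enumerate}
\item If $\Lambda$ is cover minuscule, then $\R^\Lambda_n$ and the cyclotomic KLRW algebras have explicit homogeneous cellular bases. This holds in every level, over every commutative ring and for all $Q$-polynomials (Theorem~\ref{T:Basis} and Corollary~\ref{C:KLRW}).
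\item If $\Gamma$ has no triangle and $\Lambda$ is not cover minuscule, then over any field some $\R_n^\Lambda$ is not cellular, even as an ungraded algebra (Theorem~\ref{T:Converse}).
\item In types $E^{(1)}_6$, $E^{(1)}_7$ and $E^{(1)}_8$ some $\R_n$ is not graded affine cellular (Theorem~\ref{T:Affine}).
\end{enumerate}
Together (a) and (b) settle the cyclotomic problem for every weight in every finite and affine type.

The bases in (a) extend those of Hu--Mathas \cite{HM} and Evseev--Mathas \cite{EM}. We follow their plan of deforming the algebra and pairing two families of elements under a trace form. The cover is an instance of Webster's unfurling \cite{We3}. Bases for a single minuscule weight were given by Park \cite{Pa}, and for sums of minuscule weights cellularity over a field can also be extracted from the stratifications in \cite{We1}. What (a) adds is one construction for the whole of \eqref{Eq:Table}. The semisimple deformations of Li--Shi \cite{LS} in twisted types concern quiver Hecke--Clifford superalgebras, to which (b) does not apply.

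\begin{Remark}
We expect (b) to hold for all $\Gamma$, but we have not proved it for diagrams containing a triangle. Apart from $A^{(1)}_2$, which is covered by (a), these diagrams are of indefinite type. We also do not decide whether the infinite dimensional algebras in \cite{MT2} are affine cellular for some other choice of basis.
\end{Remark}

\section{Cellular algebras}

\begin{Definition}[\cite{GL,HM}]
Let $A$ be an algebra with an antiinvolution $\star$. A \emph{cellular basis} of $A$ is a basis $\{C_{ST}\}$, where $\lambda$ runs over a finite poset and $S,T$ over a finite set depending on $\lambda$, such that
\[
C_{ST}^\star=C_{TS}\quad\text{and}\quad aC_{ST}\equiv\sum_U r_{US}(a)\,C_{UT}\pmod{A^{>\lambda}}\quad\text{for }a\in A.
\]
Here $A^{>\lambda}$ is spanned by the basis elements with larger index, and $r_{US}(a)$ does not depend on $T$. These scalars define the \emph{cell module} $\Delta(\lambda)$. The basis is \emph{homogeneous} if $\deg C_{ST}=\deg S+\deg T$ for some integers $\deg S$.
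\end{Definition}

\begin{Remark}\label{R:Weak}
In \cite{MT2} the condition $C_{ST}^\star=C_{TS}$ is only imposed modulo $A^{>\lambda}$. If $2$ is invertible, then averaging restores equality. A sandwich cell datum whose sandwiched algebras are tensor powers of the dual numbers refines to a cell datum in this weaker sense, by filtering these algebras by monomial ideals.
\end{Remark}

Now let $A$ be finite dimensional over a field $\Bbbk$. The \emph{signature} of a vector space $M$ with a linear involution is $2\dim M^{\mathrm{fix}}-\dim M$. It is additive on direct sums. If the involution permutes a basis, then the signature is the number of fixed basis vectors, in any characteristic.

For a left module $P$ let $P^\star$ be the right module obtained by twisting with $\star$. For finitely generated projective modules put
\[
(P,P')=\dim P^\star\otimes_AP',\qquad m(P)=\text{the signature of the flip on }P^\star\otimes_AP.
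\]
The function $m$ is additive, because the flip interchanges the two mixed terms coming from a direct sum. So we get a symmetric bilinear form and a linear form on the Grothendieck group $K_0(A)$ of projective modules. The \emph{excess} of $v\in K_0(A)$ is
\[
\ex(v)=(v,v)-m(v).
\]

\begin{Lemma}\label{L:Test}
If $A$ is cellular, then $\ex(v)\geq0$ for all $v\in K_0(A)$.
\end{Lemma}

\begin{proof}
Put $d_\lambda(P)=\dim P^\star\otimes_A\Delta(\lambda)$. The cell filtration gives $(v,v')=\sum_\lambda d_\lambda(v)d_\lambda(v')$. Let $P=Ae$ for an idempotent $e$, so that the flip is $\star$ acting on $e^\star Ae$. Change the cellular basis linearly so that, in each $\Delta(\lambda)$, the first $d_\lambda(P)$ basis vectors are fixed by $e^\star$ and the others are killed by it. The elements $e^\star C_{ST}e$, with $S$ and $T$ among the first $d_\lambda(P)$ indices, form a basis of $e^\star Ae$ that is permuted by $\star$. Hence $m(P)=\sum_\lambda d_\lambda(P)$. By linearity $\ex(v)=\sum_\lambda d_\lambda(v)(d_\lambda(v)-1)$, and every $d_\lambda(v)$ is an integer.
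\end{proof}

\section{Reminders about KLR algebras}

\subsection{The algebras}

Let $(a_{ij})_{i,j\in I}$ be a finite generalized Cartan matrix with symmetrizer $(d_i)$, Dynkin diagram $\Gamma$ and Weyl group $W$. Write $\mu_i=\langle h_i,\mu\rangle$ for the coordinates of a weight, so that $(\alpha_j)_i=a_{ij}$. Fix $\Lambda=\Lambda_{\rho_1}+\dots+\Lambda_{\rho_\ell}$.

Over a commutative ring choose $Q_{ii}=0$ and, for $i\neq j$,
\[
Q_{ij}(u,v)=Q_{ji}(v,u)=\sum_{d_ip+d_jq=-d_ia_{ij}}t_{ij;pq}u^pv^q,\qquad\text{with $t_{ij}:=t_{ij;-a_{ij},0}$ a unit.}
\]
The algebra $\R_n$ is generated by orthogonal idempotents $1_\bi$, for $\bi\in I^n$, with sum $1$, by \emph{dots} $y_1,\dots,y_n$ that commute with each other and with the $1_\bi$, and by \emph{crossings} $\psi_1,\dots,\psi_{n-1}$. The other relations are $\psi_k1_\bi=1_{s_k\bi}\psi_k$, $\psi_k\psi_l=\psi_l\psi_k$ for $|k-l|>1$, and
\begin{gather*}
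(\psi_ky_l-y_{s_k(l)}\psi_k)1_\bi=\delta_{i_k,i_{k+1}}(\delta_{l,k+1}-\delta_{l,k})1_\bi,\qquad
\psi_k^21_\bi=Q_{i_ki_{k+1}}(y_k,y_{k+1})1_\bi,\\
(\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k)1_\bi=\delta_{i_k,i_{k+2}}\frac{Q_{i_ki_{k+1}}(y_k,y_{k+1})-Q_{i_ki_{k+1}}(y_{k+2},y_{k+1})}{y_k-y_{k+2}}1_\bi .
\end{gather*}
The grading is given by $\deg y_k1_\bi=2d_{i_k}$ and $\deg\psi_k1_\bi=-d_{i_k}a_{i_ki_{k+1}}$, and $\star$ fixes the generators. The quotient $\R_n^\Lambda$ is defined by $y_1^{\langle h_{i_1},\Lambda\rangle}1_\bi=0$. These algebras are direct sums of algebras $\R_\beta$ and $\R_\beta^\Lambda$, where $\beta=\alpha_{i_1}+\dots+\alpha_{i_n}$.

\subsection{Categorification}

We now work over a field. Let $1_{*i}$ be the sum of the $1_\bi$ whose last letter is $i$. Multiplication by $1_{*i}$ defines the restriction functor $\mathsf E_i$, and we write $\mathsf F_i$ for the corresponding induction functor. The following is due to Kang and Kashiwara \cite[Theorems 4.5, 4.7, 5.2 and 6.2]{KK}; the maps in (b) are spelled out in \cite[Section 3]{Ka}.

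\begin{Proposition}\label{P:KK}\leavevmode
\begin{enumerate}
\item The functors $\mathsf E_i$ and $\mathsf F_i$ preserve projective modules. They identify $\bigoplus_\beta K_0(\R^\Lambda_\beta)$ with the lattice $V_\Z(\Lambda)=U_\Z v_\Lambda$ and its Chevalley operators $e_i$ and $f_i$.
\item Let $A=\R^\Lambda_\beta$ have $n$ strings and put $\mu=\Lambda-\beta$. Consider the $A$-bimodules $X=1_{*i}\R^\Lambda_{\beta+\alpha_i}1_{*i}$ and $Y=A1_{*i}\otimes_{\R^\Lambda_{\beta-\alpha_i}}1_{*i}A$. The following maps are isomorphisms:
\begin{align*}
Y\oplus A^{\mu_i}&\to X,&(a\otimes b,(c_r))&\mapsto a\psi_nb+\textstyle\sum_{0\le r<\mu_i}c_ry_{n+1}^r,&&\text{if }\mu_i\geq0,\\
Y&\to X\oplus A^{-\mu_i},&a\otimes b&\mapsto\bigl(a\psi_nb,(ay_n^rb)_{0\le r<-\mu_i}\bigr),&&\text{if }\mu_i\leq0.
\end{align*}
\item For a graded $\R^\Lambda_\beta$-module $M$ there is, up to a grading shift, an exact sequence of graded $\R_{\beta+\alpha_i}$-modules $0\to\R_{\alpha_i}\circ M\to M\circ\R_{\alpha_i}\to\mathsf F_iM\to0$, where $\circ$ is the induction product.
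\end{enumerate}
\end{Proposition}

Since $(\mathsf F_iP,P')=(P,\mathsf E_iP')$, our bilinear form is the contravariant form of $V(\Lambda)$, which is positive definite. Writing $f_\bi=f_{i_n}\cdots f_{i_1}$, we get
\begin{equation}\label{Eq:Dim}
\dim1_\bi\R^\Lambda_n1_\bj=(f_\bi v_\Lambda,f_\bj v_\Lambda).
\end{equation}

\begin{Lemma}\label{L:Recursion}
If $v\in V_\Z(\Lambda)$ has weight $\mu$, then
\[
m(f_iv)=m(e_iv)+\mu_i\,m(v)\qquad\text{and}\qquad\ex(f_iv)=\ex(e_iv)+\mu_i\ex(v).
\]
\end{Lemma}

\begin{proof}
Let $\star$ act on $Y$ by $a\otimes b\mapsto b^\star\otimes a^\star$. The isomorphisms in Proposition~\ref{P:KK}(b) commute with $\star$. For a projective $A$-module $P$ apply $P^\star\otimes_A-\otimes_AP$. This turns $X$ into $(\mathsf F_iP)^\star\otimes\mathsf F_iP$ and $Y$ into $(\mathsf E_iP)^\star\otimes\mathsf E_iP$, each with its flip. Comparing signatures gives the first identity. The second follows because $(f_iv,f_iv)=(e_iv,e_iv)+\mu_i(v,v)$.
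\end{proof}

This recursion and $m(v_\Lambda)=1$ determine $m$, which therefore depends only on $\Gamma$ and $\Lambda$. If $e_iv=0$, then induction on $r$ gives $m(f_i^{(r)}v)=\binom{\mu_i}{r}m(v)$. Hence the \emph{extremal vectors} $v_\mu$, defined for $\mu\in W\Lambda$ by $v_{s_i\mu}=f_i^{(\mu_i)}v_\mu$ when $\mu_i\geq0$, satisfy
\begin{equation}\label{Eq:Extremal}
(v_\mu,v_\mu)=m(v_\mu)=1\qquad\text{and}\qquad\ex(e_iv_\mu)=\ex(f_iv_\mu)=0 .
\end{equation}
For the last two equalities use Lemma~\ref{L:Recursion} and the fact that one of $e_iv_\mu$ and $f_iv_\mu$ is zero.

\section{The strategy}

Both directions of the classification go through the cover $T$.

\begin{Remark}
If $\Lambda$ is cover minuscule, then the weights of the covering module are the order ideals of a planar poset. This gives a semisimple deformation of $\R_n^\Lambda$. Reading the poset along rows and along columns gives two families of elements, and these pair unimodularly under a trace form. So both families are bases.

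If $\Lambda$ is not cover minuscule, then we move along its Weyl group orbit until a coordinate in the cover first exceeds $1$. Next to this extremal weight there is a vector of negative excess, and Lemma~\ref{L:Test} applies.
\end{Remark}

The following example is the model for the second argument. It can also be checked without the excess.

\begin{Example}\label{E:B3}
Let $\Gamma$ be of type $B_3$, with vertices $0,1,2$ in this order and with $0$ short. Take the highest root $\Lambda=\Lambda_1$, and let $A=\R^\Lambda_\beta$ for $\beta=2\alpha_0+2\alpha_1+\alpha_2$. This algebra has projective modules
\[
P_0=f_0f_1f_0f_2f_1v_\Lambda,\qquad P_1=f_1f_0^{(2)}f_2f_1v_\Lambda,\qquad P_2=f_2f_1f_0^{(2)}f_1v_\Lambda .
\]
Computing in the adjoint representation gives
\[
\bigl((P_i,P_j)\bigr)=\begin{pmatrix}4&2&0\\2&2&1\\0&1&2\end{pmatrix},\qquad\bigl(m(P_i)\bigr)=(4,2,2).
\]
So $v=P_0-P_1+P_2$ has $(v,v)=2$ and $m(v)=4$, and $A$ is not cellular.

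In fact $A$ is not cellular for any antiinvolution, over any field, even in the sense of Remark~\ref{R:Weak}. Otherwise the matrix above would be $\sum_\lambda d_\lambda d_\lambda^{\top}$ with $d_\lambda\in\Z_{\geq0}^3$, by \cite[Theorem 3.7]{GL}. Exactly two cells have $d_\lambda(P_1)\neq0$, and both have $d_\lambda(P_1)=1$. One of them has $d_\lambda(P_2)=1$, and hence $d_\lambda(P_0)=0$. So the other one has $d_\lambda(P_0)=2$, and it is the only cell that meets $P_0$. Thus $\End(P_0)$ is, as a bimodule over itself, the outer tensor product of two modules of dimension $2$.

On the other hand, $P_0=\mathsf F_0P$ with $\mathsf E_0P=0$ and $\dim\End(P)=2$. By Proposition~\ref{P:KK}(b), the algebra $\End(P_0)=\End(P)\oplus\End(P)y_5$ is commutative. Its left and right actions on the tensor product therefore agree, so it acts by scalars. This is impossible for an algebra of dimension $4$ acting on itself.

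The algebra $A$ is a direct summand of a level one algebra $\R_5^\Lambda$ in type $B_{\Z_{\geq0}}$, and in types $A^{(2)}_{2e}$ and $D^{(2)}_{e+1}$ for $e\geq3$. By Remark~\ref{R:Weak}, it contradicts the cyclotomic corollaries of the main theorem in \cite[Section 5]{MT2}.
\end{Example}

\section{The bases}

From now on $\Gamma$ is connected.

\subsection{The cover}

Let $T$ be the tree, with a map $\pi\colon T\to I$, in which every vertex over $j$ has exactly $-a_{ij}$ neighbors over each $i\neq j$ and none over $j$. It is unique up to isomorphism, and we regard it as a simply laced Dynkin diagram. We say that $T$ is \emph{Dynkin} if it is of finite type $ADE$.

Let $\tilde\Gamma$ be the disjoint union of copies $T_1,\dots,T_\ell$ of $T$, and choose a vertex $o_a\in T_a$ over $\rho_a$. Put $\tilde\Lambda=\sum_a\Lambda_{o_a}$ and $\tilde V=V(\tilde\Lambda)$. Each vector of $\tilde V$ involves only a finite subdiagram of $\tilde\Gamma$, so $m$ and $\ex$ are defined on $\tilde V$ and satisfy Lemma~\ref{L:Recursion}. The sums $E_i=\sum_{\pi(x)=i}e_x$ and $F_i=\sum_{\pi(x)=i}f_x$ are finite on each vector.

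\begin{Lemma}\label{L:Transfer}
There is an embedding $V_\Z(\Lambda)\to\tilde V$ that sends $v_\Lambda$ to $v_{\tilde\Lambda}$, intertwines $e_i,f_i$ with $E_i,F_i$, and preserves the bilinear form and $m$. It sends $v_{w\Lambda}$ to $v_{w\tilde\Lambda}$, where $s_i$ acts on the weights of $\tilde V$ as $\prod_{\pi(x)=i}s_x$.
\end{Lemma}

\begin{proof}
We have $[E_i,F_j]=\delta_{ij}\sum_{\pi(x)=i}h_x$. By the definition of $T$, this sum acts on $F_\bi v_{\tilde\Lambda}$ by the same scalar as $h_i$ on $f_\bi v_\Lambda$. So the same recursions compute the inner products, and the values of $m$, for these two families of vectors. As both forms are positive definite, $f_\bi v_\Lambda\mapsto F_\bi v_{\tilde\Lambda}$ is a well-defined embedding. Finally, if $u$ is extremal and $E_iu=0$, then the largest nonzero divided power of $F_i$ acts on $u$ as the product of the largest nonzero divided powers of the $f_x$.
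\end{proof}

\begin{Definition}
A vertex $i\in I$ is \emph{cover minuscule} if $T$ is the infinite path, or if $T$ is Dynkin and the vertices over $i$ are minuscule. The weight $\Lambda$ is cover minuscule if all $\rho_a$ are.
\end{Definition}

The tree $T$ is a path exactly when $\sum_{i\neq j}|a_{ij}|\leq2$ for all $j$, which means that $\Gamma$ has type $A_e$, $C_e$, $A_e^{(1)}$ or $C_e^{(1)}$. If $T$ is Dynkin, then $\Gamma$ has finite type by Lemma~\ref{L:Transfer}. Going through the finite types gives \eqref{Eq:Table}.

\subsection{Partition combinatorics}

Suppose that $\Lambda$ is cover minuscule. Let $H_a$ be the minuscule poset of $(T_a,o_a)$ and put $H=\bigsqcup_aH_a$. The elements of $H$ are called \emph{nodes}. Each node $A$ has a \emph{color}, which is a vertex of $\tilde\Gamma$, and the image of this color in $I$ is the \emph{residue} $\res A$. If $T$ is the infinite path, then $H_a$ is a quadrant colored by its diagonals. Otherwise it is a rectangle, a shifted staircase, a double-tailed diamond, or one of two exceptional shapes.

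A \emph{shape} is a finite order ideal $\lambda\subset H$. Addable and removable nodes are defined as usual. We use the following standard facts; see \cite{Pr,St,Wi}, and \cite{TY} for the planar pictures.
\begin{enumerate}[label=\upshape(H\arabic*)]
\item Nodes with equal or adjacent colors are comparable. If one node covers another, then their colors are adjacent.
\item There are at least two nodes strictly between any two nodes of the same color.
\item The shapes form an orthonormal weight basis of $\tilde V$, on which $f_x$ adds and $e_x$ removes a node of color $x$. A shape has at most one node of color $x$ that is addable or removable.
\item Each $H_a$ is an induced subposet of $\Z_{\geq0}^2$.
\end{enumerate}
Let $\prec$ be the total order that reads $H_1,\dots,H_\ell$ along rows, and let $\prec'$ read $H_\ell,\dots,H_1$ along columns. By (H4),
\begin{equation}\label{Eq:TwoOrders}
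A<B\quad\Longleftrightarrow\quad A\prec B\text{ and }A\prec'B .
\end{equation}
In particular, the two total orders disagree on every incomparable pair.

A \emph{standard tableau} $S\in\Std(\lambda)$ is a listing $S(1),\dots,S(n)$ of $\lambda$ that is compatible with $<$. Let $t^\lambda$ be the listing in the order $\prec$, and let $\bi^\lambda$ be its residue sequence. Write $\nu\trianglerighteq\lambda$ if there is a bijection $d\colon\nu\to\lambda$ with $B\preceq d(B)$ for all $B\in\nu$. This is the \emph{dominance order}.

\subsection{Homogeneous cellular bases}

For a node $A$ let $H_{<A}$ be the shape $\{B\mid B<A\}$. Let $\Ac(A)$ be the set of addable nodes $B$ of $H_{<A}$ with $\res B=\res A$ and $B\succ A$. For $S\in\Std(\lambda)$ fix a reduced expression $S=s_{k_1}\cdots s_{k_r}t^\lambda$ and put $\psi_S=\psi_{k_1}\cdots\psi_{k_r}$. Define
\[
y_\lambda=\prod_{k=1}^ny_k^{|\Ac(t^\lambda(k))|}\,1_{\bi^\lambda}\qquad\text{and}\qquad\psi_{ST}=\psi_S\,y_\lambda\,\psi_T^\star .
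\]
The next two results are proved in Section~\ref{S:Cellular}.

\begin{Theorem}\label{T:Basis}
Let $\Lambda$ be cover minuscule. Over any commutative ring, and for any $Q$-polynomials,
\[
\{\psi_{ST}\mid\lambda\text{ a shape with $n$ nodes},\ S,T\in\Std(\lambda)\}
\]
is a homogeneous cellular basis of $\R_n^\Lambda$ for the dominance order, with $\deg S=\deg\psi_S1_{\bi^\lambda}+\frac12\deg y_\lambda$.
\end{Theorem}

Let $\W_n$ be the cyclotomic KLRW algebra of \cite[Section 4]{We1} with $n$ solid strings and with red strings $\Lambda_{\rho_1},\dots,\Lambda_{\rho_\ell}$.

\begin{Corollary}\label{C:KLRW}
Under the same assumptions $\W_n$ has a homogeneous cellular basis, and every basis element lies between two of its idempotent diagrams.
\end{Corollary}

\begin{Remark}
Outside type $A_e^{(1)}$, the diagrams with a cover minuscule vertex are trees. On a tree the ghost shifts can be removed by translating the strings of each residue by a constant \cite[Section 2]{We2}. This identifies a cyclotomic weighted KLRW algebra with the part of $\W_n$ between a family of idempotent diagrams, with repetitions allowed. So the weighted algebras are graded cellular as well.
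\end{Remark}

\subsection{The limits of cellularity}

The next two theorems are proved in Section~\ref{S:NotCellular}.

\begin{Theorem}\label{T:Converse}
Suppose that $\Gamma$ has no triangle and that $\Lambda$ is not cover minuscule. Then there is an $n$ such that $\R_n^\Lambda$ is not cellular, for any field and any $Q$-polynomials.
\end{Theorem}

Cellularity passes to truncations by $\star$-fixed idempotents. So the same conclusion holds for every cyclotomic (weighted) KLRW algebra that has $\R_n^\Lambda$ as such a truncation. For the types considered in \cite{MT2} we obtain the following.

\begin{Corollary}
Let $\Lambda\neq0$ and work over a field. In types $A^{(2)}_{2e}$ and $D^{(2)}_{e+1}$, with $e\geq2$, some $\R_n^\Lambda$ is not cellular. In type $B_{\Z_{\geq0}}$ all $\R_n^\Lambda$ are cellular if and only if $\Lambda$ is supported on the short vertex.
\end{Corollary}

\begin{proof}
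The two twisted types have no cover minuscule vertex. For type $B_{\Z_{\geq0}}$ apply both theorems to the subdiagrams $B_e$ with $e$ large.
\end{proof}

\begin{Theorem}\label{T:Affine}
Let $\Gamma$ have type $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$, with null root $\delta$. Over any field, $\R_\delta$ is not graded affine cellular with respect to $\star$ in the sense of \cite{KLM}.
\end{Theorem}

\section{Proof of cellularity}\label{S:Cellular}

In this section $\Lambda$ is cover minuscule.

\subsection{A semisimple deformation}

Let $\hat Q_{ij}(u,v)=\hat Q_{ji}(v,u)=\sum t_{ij;pq}u^pv^q$ have indeterminate coefficients, where the sum is now over $d_ip+d_jq\leq-d_ia_{ij}$. Let $K$ be an algebraic closure of the fraction field of $\Z[t_{ij;pq},t_{ij}^{-1},z_1,\dots,z_\ell]$, and let $\Oc$ be the integral closure of this ring in $K$. We write $\doteq$ for equality up to a unit of $\Oc$. Define the $\Oc$-algebra $\hat\R_n$ by the KLR relations for $\hat Q$, together with $\prod_{a:\rho_a=i_1}(y_1-z_a)1_\bi=0$.

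Starting from $c_{o_a}=z_a$ and moving outwards, choose \emph{contents} $c_x\in\Oc$, for $x\in\tilde\Gamma$, such that
\begin{equation}\label{Eq:Content}
\hat Q_{ij}(u,c_y)=t_{ij}\prod_{x\sim y,\ \pi(x)=i}(u-c_x)\qquad\text{whenever }\pi(y)=j\neq i .
\end{equation}
This is possible because the content of the previous vertex is one of the roots, and the other roots can be distributed over the new neighbors.

\begin{Lemma}\label{L:Separate}
Distinct vertices of $\tilde\Gamma$ over the same $i\in I$ have distinct contents.
\end{Lemma}

\begin{proof}
Any specialization of the parameters to $\mathbb C$ extends to $\Oc$. For fixed parameters, any two solutions of \eqref{Eq:Content} differ by an automorphism of $\tilde\Gamma$ over $I$. So it is enough to exhibit one complex solution with the required property. We take $\hat Q_{ij}=1$ for nonadjacent vertices.

In finite type take $\hat Q_{ij}=\pm(u^{-a_{ij}}-v^{-a_{ji}})$ for adjacent vertices, and $z_a=2^{ad_{\rho_a}}$. The contents in $T_a$ over $i$ have absolute value $2^{ad_i}$. Such a fiber is either a single vertex, or its contents are the distinct square or cube roots of one number.

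In the two affine types identify $T_a$ with $\Z$ and put $\zeta=a\sqrt{-1}$. In type $A^{(1)}_e$ take $c_x=x+\zeta$ and $\hat Q_{i,i+1}=u-v+1$, using $(u-v)^2-1$ instead if $e=1$. In type $C^{(1)}_e$ we have $\pi(x)=i$ when $x\equiv\pm i\pmod{2e}$. Take $c_x=\pm(x+\zeta)$ if $0<i<e$, and $c_x=(x+\zeta)^2$ if $i\in\{0,e\}$. These solve \eqref{Eq:Content} for $\hat Q_{01}=u-(v-1)^2$, $\hat Q_{e,e-1}=u-(v+1)^2$ and $\hat Q_{i,i+1}=u-v+1$ on the remaining edges.
\end{proof}

Let $c_A$ be the content of the color of a node $A$. Put $g_{ij}=\hat Q_{ij}$ for $i\neq j$, and $g_{ii}(u,v)=-(u-v)^{-2}$. For nodes of distinct colors set $g(A,B)=g_{\res A,\res B}(c_A,c_B)$. This is symmetric in $A$ and $B$, and it vanishes exactly when the colors are adjacent. Fix a square root of $g(A,B)$ for each unordered pair.

Let $M^\lambda$ be the $K$-vector space with orthonormal basis $\{v_S\mid S\in\Std(\lambda)\}$. Let $1_\bi$ project onto the tableaux with residue sequence $\bi$, and put
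\[
y_kv_S=c_{S(k)}v_S,\qquad\phi_kv_S=\sqrt{g\bigl(S(k),S(k+1)\bigr)}\;v_{s_kS},\qquad\psi_k=\phi_k+\eta_{k,k+1}.
\]
Here $\eta_{kl}1_\bi=(y_l-y_k)^{-1}1_\bi$ if $i_k=i_l$, and $\eta_{kl}1_\bi=0$ otherwise. By (H2) and Lemma~\ref{L:Separate}, the operator $\eta_{kl}$ is defined for $0<|k-l|\leq2$. By (H1), the coefficient in $\phi_kv_S$ vanishes exactly when $s_kS$ is not standard.

\begin{Lemma}
These formulas make $M^\lambda$ an $\hat\R_n$-module, on which $\star$ is transposition.
\end{Lemma}

\begin{proof}
The generators act by symmetric matrices, and the cyclotomic relation holds because $S(1)$ is a minimal node. We have $\phi_ky_l=y_{s_k(l)}\phi_k$ and $\phi_k^21_\bi=g_{i_ki_{k+1}}(y_k,y_{k+1})1_\bi$, and distant $\phi_k$ commute. The $\phi_k$ also satisfy the braid relations. Indeed, both sides swap each of the three pairs of nodes once, so they give the same product of square roots, or both vanish.

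These rules immediately give all KLR relations except the braid relation, which we check for $k=1$. If no two of $i_1,i_2,i_3$ are equal, there is nothing to do. If exactly two adjacent ones are equal, then the relation is $\eta_{23}\phi_1\phi_2=\phi_1\phi_2\eta_{12}$ or its mirror image. For the residues $(i,j,i)$ with $i\neq j$, the difference $\psi_2\psi_1\psi_2-\psi_1\psi_2\psi_1$ is $\eta_{13}\bigl(\hat Q_{ij}(y_3,y_2)-\hat Q_{ij}(y_1,y_2)\bigr)$, as required. For $(i,i,i)$ both sides equal
\[
\phi_1\phi_2\phi_1+\eta_{12}\phi_2\phi_1+\eta_{23}\phi_1\phi_2+\eta_{13}\eta_{23}\phi_1+\eta_{12}\eta_{13}\phi_2+\eta_{12}\eta_{13}\eta_{23}.\qedhere
\]
\end{proof}

\subsection{The trace form}

By \eqref{Eq:Content} and (H3),
\begin{equation}\label{Eq:Phi}
\Phi^i_\lambda(u):=\prod_{a:\rho_a=i}(u-z_a)\prod_{B\in\lambda}g_{i,\res B}(u,c_B)\doteq\frac{\prod_A(u-c_A)}{\prod_B(u-c_B)},
\end{equation}
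where on the right $A$ runs over the addable and $B$ over the removable nodes of $\lambda$ of residue $i$. For an addable node $A$ of residue $i$, let $\partial_\lambda(A)\neq0$ be the derivative of $\Phi^i_\lambda$ at $c_A$. The nodes of $\lambda\setminus H_{<A}$ are incomparable with $A$, so
\[
\partial_\lambda(A)=\partial_{H_{<A}}(A)\prod_{B\in\lambda\setminus H_{<A}}g(A,B).
\]
Let $G_\lambda$ be the product of $g(A,B)$ over the unordered incomparable pairs in $\lambda$, and put
\[
s_\lambda=G_\lambda\prod_{A\in\lambda}\partial_{H_{<A}}(A),\qquad\tau_n=\sum_{|\lambda|=n}s_\lambda^{-1}\operatorname{tr}_{M^\lambda}.
\]
Then $s_{\lambda\cup\{A\}}=s_\lambda\,\partial_\lambda(A)$.

\begin{Lemma}\label{L:Integral}
We have $\tau_n(\hat\R_n)\subset\Oc$.
\end{Lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The algebra $\hat\R_n$ is spanned by the elements $ay_n^r1_{*i}$ and $a\psi_{n-1}1_{*i}b$, with $a,b\in\hat\R_{n-1}$. As $\tau_n$ is a trace, we can assume that $b=1$.

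The element $a$ does not move the last node of a tableau, so $\phi_{n-1}$ contributes nothing to the trace. Therefore the value of $\tau_n$ on either element is
\[
\sum_{|\lambda|=n-1}\ \sum_{S\in\Std(\lambda)}\frac{(av_S,v_S)}{s_\lambda}\sum_A\frac{f(c_A)}{\partial_\lambda(A)},
\]
where $A$ runs over the addable nodes of $\lambda$ of residue $i$. In the first case $f(u)=u^r$. In the second case $f(u)=(u-c_{S(n-1)})^{-1}$ if $\res S(n-1)=i$, and $f=0$ otherwise.

The node $S(n-1)$ is removable, so by \eqref{Eq:Phi} the only finite poles of $f/\Phi^i_\lambda$ are the $c_A$. The inner sum is thus the coefficient of $u^{-1}$ in the expansion of $f/\Phi^i_\lambda$ at infinity. The leading coefficients in the definition of $\Phi^i_\lambda$ are units. So this coefficient is $p_\bi(c_{S(1)},\dots,c_{S(n-1)})$, for a polynomial $p_\bi$ over $\Oc$ that depends only on the residue sequence $\bi$ of $S$. The whole sum is therefore $\tau_{n-1}\bigl(a\sum_\bi p_\bi(y_1,\dots,y_{n-1})1_\bi\bigr)$, which lies in $\Oc$.
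\end{proof}

\subsection{Two dual families}

Lift $y_\lambda$ and $\psi_{ST}$ to $\hat\R_n$ by
\[
\hat y_\lambda=\prod_{k=1}^n\ \prod_{B\in\Ac(t^\lambda(k))}(y_k-c_B)\,1_{\bi^\lambda},\qquad\hat\psi_{ST}=\psi_S\hat y_\lambda\psi_T^\star .
\]
Put $\gamma_\lambda=\prod_{A\in\lambda}\prod_{B\in\Ac(A)}(c_A-c_B)$ and $x_S=\psi_Sv_{t^\lambda}$. A prime denotes the same construction for the order $\prec'$.

\begin{Lemma}\label{L:Support}\leavevmode
\begin{enumerate}
\item The element $\hat\psi_{ST}$, of shape $\lambda$, kills $M^\nu$ unless $\nu\trianglerighteq\lambda$. It acts on $M^\lambda$ as $\gamma_\lambda x_Sx_T^\top$. The same holds with primes.
\item We have $\nu\trianglerighteq'\lambda$ if and only if $\lambda\trianglerighteq\nu$.
\item We have $s_\lambda\doteq\gamma_\lambda\gamma'_\lambda G_\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Write $A_k=t^\lambda(k)$ and suppose that $\hat y_\lambda v_U\neq0$. We claim that $U(k)\preceq A_k$ for all $k$. If not, take the first $k$ with $B:=U(k)\succ A_k$. Every $C<B$ is some $U(j)$ with $j<k$, so $C\prec A_k$. Hence $B$ and $A_k$ are incomparable, and so $B\prec'A_k$. It follows that every $C<B$ also satisfies $C\prec'A_k$, and therefore $C<A_k$ by \eqref{Eq:TwoOrders}. Thus $B\in\Ac(A_k)$, and the factor $y_k-c_B$ kills $v_U$. This contradiction proves the claim. So the shape of $U$ dominates $\lambda$, and if it equals $\lambda$, then $U=t^\lambda$.

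(b) Dominance compares the numbers of nodes in each initial segment of the total order, so it can be tested on $\nu\setminus\lambda$ and $\lambda\setminus\nu$. Every node of the first set is incomparable with every node of the second. The two total orders disagree on such pairs.

(c) By (H1), the shape $H_{<A}$ has no removable node of residue $\res A$. Its addable nodes of this residue, other than $A$, form $\Ac(A)\sqcup\Ac'(A)$. Now apply \eqref{Eq:Phi}.
\end{proof}

An \emph{inversion} of $S$ is a pair of nodes that $S$ lists against the order $\prec$. Such a pair is incomparable. From the definition of $M^\lambda$,
\begin{equation}\label{Eq:Leading}
x_S=\Bigl(\prod_{\text{inversions }\{A,B\}}\sqrt{g(A,B)}\Bigr)v_S+(\text{terms $v_U$ where $U$ has fewer inversions}).
\end{equation}
In particular, the $x_S$ form a basis of $M^\lambda$. Each incomparable pair in $\lambda$ is an inversion of $S$ for exactly one of $\prec$ and $\prec'$. So if the tableaux are ordered by their number of inversions, then the matrix $\bigl((x_S,x'_U)\bigr)$ is triangular, and every diagonal entry has square $G_\lambda$.

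\begin{proof}[Proof of Theorem~\ref{T:Basis}]
Let $S,T\in\Std(\lambda)$ and $U,V\in\Std(\mu)$. By Lemma~\ref{L:Support}, we have $\tau_n(\hat\psi_{ST}\hat\psi'_{UV})=0$ unless $\mu\trianglerighteq\lambda$. If $\mu=\lambda$, then
\[
\tau_n(\hat\psi_{ST}\hat\psi'_{UV})=s_\lambda^{-1}\gamma_\lambda\gamma'_\lambda\,(x_T,x'_U)(x_S,x'_V).
\]
The matrix of these pairings has entries in $\Oc$ by Lemma~\ref{L:Integral}. It is triangular with diagonal entries $s_\lambda^{-1}\gamma_\lambda\gamma_\lambda'G_\lambda\doteq1$, so it is invertible over $\Oc$.

Let $\bar\R$ be the image of $\hat\R_n$ in $\prod_\lambda\End(M^\lambda)$, an algebra of dimension $N=\sum_\lambda|\Std(\lambda)|^2$ over $K$. The $N$ elements $\hat\psi_{ST}$ are a $K$-basis of this product. Expand an element of $\bar\R$ in this basis and pair it with the $\hat\psi'_{UV}$. By Lemma~\ref{L:Integral} its coefficients lie in $\Oc$. So the $\hat\psi_{ST}$ are an $\Oc$-basis of $\bar\R$.

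This basis is cellular. Clearly $\hat\psi_{ST}^\star=\hat\psi_{TS}$. If $a\in\bar\R$ and $ax_S=\sum_Ur_Ux_U$, then $a\hat\psi_{ST}-\sum_Ur_U\hat\psi_{UT}$ lies in $\prod_{\nu\vartriangleright\lambda}\End(M^\nu)$. By Lemma~\ref{L:Support}(a) and a dimension count, this space is spanned by the basis elements of shapes $\nu\vartriangleright\lambda$. All the coefficients that occur, including the $r_U$, lie in $\Oc$.

Now fix a field $\Bbbk$ and polynomials $Q$ over it. There is a homomorphism $\Oc\to\bar\Bbbk$ with $\hat Q\mapsto Q$ and $z_a\mapsto0$. By \eqref{Eq:Content} it kills all contents, so it sends $\hat\psi_{ST}$ to $\psi_{ST}$. Thus $\bar\R\otimes\bar\Bbbk$ is a quotient of $\R_n^\Lambda\otimes\bar\Bbbk$ of dimension $N$. But $\dim\R_n^\Lambda=N$ by \eqref{Eq:Dim}, Lemma~\ref{L:Transfer} and (H3). This proves the theorem over fields.

Finally, work over the universal ring $\Z[t_{ij;pq},t_{ij}^{-1}]$ for homogeneous $Q$-polynomials. Each graded piece of $\R_n^\Lambda$ is finitely generated. The $\psi_{ST}$ span over every residue field, so they span by Nakayama's lemma. They are linearly independent and satisfy the cell relations over the fraction field, and hence over the ring itself. Every other ground ring is obtained by base change.
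\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:KLRW}]
By the argument just given we can work over a field. The idempotent diagrams $1_\bw$ of $\W_n$ are indexed by words $\bw$ in solid letters from $I$ and $\ell$ ordered red letters. We use three facts from \cite[Section 4]{We1}.
\begin{itemize}
\item The truncation to the words with all red letters on the left is $\R_n^\Lambda$.
\item Dotted reduced diagrams span, and two reduced diagrams for the same permutation differ by dotted diagrams with fewer crossings.
\item We have $\dim1_\bw\W_n1_{\bw'}=(v_\bw,v_{\bw'})$ in $\bigotimes_aV(\Lambda_{\rho_a})$. Here $v_\bw$ is built from left to right, by tensoring with a highest weight vector at each red letter and applying $f_i$ at each solid letter $i$.
\end{itemize}

Let $\Std(\lambda,\bw)$ consist of the tableaux $S$ whose residue sequence is the solid part of $\bw$, and for which $S(k)\in H_a$ only if the $a$th red letter precedes the $k$th solid letter. By Lemma~\ref{L:Transfer} and (H3), the dimension above is $\sum_\lambda|\Std(\lambda,\bw)|\,|\Std(\lambda,\bw')|$.

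Form $\bw^\lambda$ from $\bi^\lambda$ by inserting the $a$th red letter just before the nodes from $H_a$. Let $\psi_S^\bw$ be a reduced diagram from $\bw^\lambda$ to $\bw$ that permutes the solid strings as $\psi_S$ does. Define $\bar y_\lambda$ on $\bw^\lambda$ like $y_\lambda$, but counting only those nodes of $\Ac(A)$ that lie in the same component as $A$. Our basis elements are
\[
D_{ST}=\psi^\bw_S\,\bar y_\lambda\,(\psi_T^{\bw'})^\star,\qquad S\in\Std(\lambda,\bw),\ T\in\Std(\lambda,\bw').
\]

Let $\theta_\bw$ be the reduced diagram that pulls all solid strings to the right of all red strings. Pulling a solid string across a red string of the same residue and back produces a dot, so $\theta_{\bw^\lambda}\bar y_\lambda\theta_{\bw^\lambda}^\star=y_\lambda$. The diagram $\theta_\bw\psi_S^\bw$ is reduced. So it equals $\tilde\psi_S\theta_{\bw^\lambda}$, where $\tilde\psi_S\in\R_n^\Lambda$ is $\psi_S$ plus dotted diagrams with fewer crossings. Hence
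\[
\theta_\bw D_{ST}\theta_{\bw'}^\star=\tilde\psi_S\,y_\lambda\,\tilde\psi_T^\star .
\]
A dotted diagram with $r$ crossings sends $v_{t^\lambda}$ into the span of the $x_U$ with at most $r$ inversions, by \eqref{Eq:Leading}, and this persists after specialization. So the vectors $\tilde x_S=\tilde\psi_Sx_{t^\lambda}$, for $S\in\Std(\lambda,\bw)$, are linearly independent in $\Delta(\lambda)$. By Theorem~\ref{T:Basis} the displayed elements are linearly independent in each cell layer. The dimension formula now shows that the $D_{ST}$ form a basis.

If $a\in1_{\bw''}\W_n1_\bw$, then $\theta_{\bw''}a=b\theta_\bw$ for some $b\in\R_n^\Lambda$, by the spanning statement. Expand $aD_{ST}$ in the basis and apply $\theta_{\bw''}(-)\theta_{\bw'}^\star$. The result is $b\tilde\psi_Sy_\lambda\tilde\psi_T^\star$, so only shapes dominating $\lambda$ occur. The part of shape $\lambda$ is $\sum_Ur_UD_{UT}$, where $b\tilde x_S=\sum_Ur_U\tilde x_U$. These coefficients do not depend on $T$ or $\bw'$.
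\end{proof}

\section{Proof of non-cellularity}\label{S:NotCellular}

By Lemma~\ref{L:Test}, Theorem~\ref{T:Converse} follows once we find a weight vector of negative excess in $V_\Z(\Lambda)$.

\subsection{Bipartite diagrams}

Suppose that $\Gamma$ is bipartite. Give its vertices, and hence those of $\tilde\Gamma$, a parity. Put $\mu^0=\tilde\Lambda$, and obtain $\mu^{s+1}$ from $\mu^s$ by applying all simple reflections of the same parity as $s$. Let $L_s(x)=\mu^s_x$ if $x$ has the parity of $s$, and $L_s(x)=0$ otherwise. For $s\geq2$ and $x$ of the parity of $s$,
\begin{equation}\label{Eq:Knit}
L_s(x)=\sum_{y\sim x}L_{s-1}(y)-L_{s-2}(x),
\end{equation}
while $\mu^s_y=-L_{s-1}(y)$ for $y$ of the other parity. This is the knitting recursion from the representation theory of quivers.

On each $T_a$ and for $s\geq1$, the vector $\beta_s=\sum_x(L_{s-1}(x)+L_s(x))\alpha_x$ is a real root. Indeed, $\beta_1$ is either $\alpha_{o_a}$ or its image under the reflections in the neighbors of $o_a$. By \eqref{Eq:Knit}, the root $\beta_{s+1}$ is obtained from $\beta_s$ by the reflections of the parity of $s+1$. In particular, \emph{$\beta_s$ has connected support in $T_a$}.

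Let $h$ be the Coxeter number of $T$ if $T$ is Dynkin, and let $h=\infty$ otherwise.

\begin{Lemma}\label{L:Knit}
We have $L_s\geq0$ for $s<h$. If $\Lambda$ is not cover minuscule, then $L_s(x)\geq2$ for some $s<h$ and some $x$.
\end{Lemma}

\begin{proof}
We work in one tree $T_a$ and write $o=o_a$. If $T$ is Dynkin, then the first $h$ steps give a reduced expression of the longest element \cite[Chapter V, \S6, Exercise 2]{Bou}. So the numbers $\mu^s_x$, for $s<h$ and $x$ of the parity of $s$, are the coefficients of $\alpha_o$ in the positive roots. Both claims follow.

Now suppose that $T$ is not Dynkin. If $\beta_s$ were positive and $\beta_{s+1}$ negative, then $L_s=0$ and $\mu^s$ would be antidominant. This would make $V(\Lambda_o)$ finite dimensional, which is impossible. So all $\beta_s$ are positive.

If $T$ is finite and $L_s\leq1$ for all $s$, then the $\beta_s$ take finitely many values. The recursion is invertible, so the sequence is periodic. But running it backwards reaches $-\alpha_o$, which is a contradiction.

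Finally, suppose that $T$ is infinite and not a path. Then all fibers of $\pi$ are infinite, so $T$ has at least two vertices of valency at least $3$. Root $T$ at $o$, and let $\ch(x)$ be the number of children of $x$. There is a descending path $o=x_0,\dots,x_t$ with $\sum_r(\ch(x_r)-1)\geq2$. If $o$ has valency at least $3$, take $t=0$. Otherwise, of two such vertices, either one lies on the path to the other, or the two paths separate at a third vertex with at least two children.

Let $\epsilon\in\{0,1\}$ be the parity of $o$. A vertex $x$ at distance $r$ from $o$ has $L_{\epsilon+r}(x)=1$, and $L_s(x)=0$ for smaller $s$. So \eqref{Eq:Knit} and induction along the path give $L_{\epsilon+t+2}(x_t)=\sum_r(\ch(x_r)-1)\geq2$.
\end{proof}

\begin{Proposition}\label{P:Bipartite}
If $\Gamma$ is bipartite and $\Lambda$ is not cover minuscule, then $V_\Z(\Lambda)$ has a weight vector of negative excess.
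\end{Proposition}

\begin{proof}
Let $k$ be minimal such that $L_k(x)\geq2$ for some $x\in\tilde\Gamma$, and let $c$ be the image of such a vertex in $I$. Then $2\leq k<h$. By Lemma~\ref{L:Transfer} the extremal vector $u=v_{\mu^k}$ lies in $V_\Z(\Lambda)$. Hence so does
\[
v=2F_cu+\sum_{j\sim c}[F_j,F_c]E_ju ,
\]
and this is a weight vector for $\Gamma$. We compute its excess in $\tilde V$.

Let $x$ be a vertex over $c$, and let $y$ be a vertex over a neighbor of $c$. Then $e_xu=0=f_yu$. Moreover $\mu^k_y\in\{0,-1\}$, so $e_yu$ is zero or extremal. Put
\[
Y_x=\{y\sim x\mid\mu^k_y=-1\},\qquad r=|Y_x|,\qquad p=\mu^k_x,\qquad w_0=f_xu,\qquad w_y=f_yf_xe_yu .
\]
Expanding the commutators gives
\[
v=\sum_{\pi(x)=c}v_x+\sum f_yf_xe_{y'}u,\qquad\text{where }v_x=(2-r)w_0+\sum_{y\in Y_x}w_y .
\]
The second sum is over $x$ over $c$, $y\sim x$, and $y'\neq y$ with $\pi(y')=\pi(y)$. All the summands have distinct weights for $\tilde\Gamma$, so their excesses add.

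The terms of the second sum have excess zero. To see this put $u'=e_{y'}u$. By Lemma~\ref{L:Recursion}, the number $\ex(f_yf_xu')$ is an integer combination of $\ex(f_xe_yu')$ and $\ex(f_xu')$. Each of $u'$ and $e_yu'$ is zero or extremal, so both vanish by \eqref{Eq:Extremal}.

Now consider $v_x$. By \eqref{Eq:Knit} we have $p=r-L_{k-2}(x)$, with $L_{k-2}(x)\in\{0,1\}$. If $r\geq2$, then $L_{k-2}(x)=1$, because the support of $\beta_{k-1}$ is a connected subset of a tree. This leaves three cases.

If $p=0$, then $v_x=0$. If $p=1$, then $r\in\{1,2\}$ and all $w_y$ vanish. So $v_x$ is either $w_0$ or zero, and $\ex(v_x)=0$.

If $p\geq2$, then $r=p+1$. For $y\in Y_x$ the vector $f_xe_yu$ is killed by $e_y$ and has $y$-coordinate $2$. Its squared length and its value under $m$ are both $p-1$. Hence, for distinct $y,y'\in Y_x$,
\begin{gather*}
(w_0,w_0)=m(w_0)=p,\qquad(w_y,w_y)=m(w_y)=2(p-1),\\
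(w_0,w_y)=p-1,\qquad(w_y,w_{y'})=(f_xe_ye_{y'}u,f_xe_ye_{y'}u)=p-2 .
\end{gather*}
Substituting these into $v_x=(1-p)w_0+\sum_yw_y$ gives $(v_x,v_x)=p^2+p-4$ and $m(v_x)=p^2+p-2$. So $\ex(v_x)=-2$.

The last case occurs for at least one $x$, and therefore $\ex(v)<0$.
\end{proof}

\subsection{Odd cycles}

\begin{proof}[Proof of Theorem~\ref{T:Converse}]
By Proposition~\ref{P:Bipartite} we can assume that $\Gamma$ is not bipartite. Let $C$ be a shortest odd cycle. It is an induced subdiagram with $N\geq5$ vertices. As $\Lambda$ is not cover minuscule, $\Gamma$ is not of type $A^{(1)}$. So some $c\in C$ either has a neighbor $j\in C$ with $a_{jc}\leq-2$, or has a neighbor $x\notin C$.

Let $J$ consist of $c$, its two neighbors in $C$, and also $x$ in the second case. Since there are no triangles, $J$ is a star. In the cover of $J$ the vertices over $c$ have valency at least $3$, so $c$ is not cover minuscule for $J$.

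It is enough to find $\nu\in W\Lambda$ that is nonnegative on $J$ and has $\nu_c>0$. For then $v_\nu$ generates a copy of $V_\Z(\nu|_J)$ for the diagram $J$. By \eqref{Eq:Extremal} and Lemma~\ref{L:Recursion} this copy has the same bilinear form and the same $m$, so Proposition~\ref{P:Bipartite} applies.

Reflecting at a positive coordinate does not decrease any other coordinate. So, by reflecting along a shortest path that starts in the support of $\Lambda$, we reach a weight that is nonnegative and nonzero on $C\cup J$. If it vanishes on $C$, apply $s_x$ and put $o=c$. Otherwise let $o\in C$ be any vertex with positive coordinate.

Number $C$ cyclically by $\Z/N\Z$, with $o=0$, and apply $s_t$ at step $t=0,1,2,\dots$. If $s_x$ was used, then step $0$ makes the $x$-coordinate nonnegative again. Let $p_t$ be the coordinate at vertex $t$ just before step $t$, and let $b_t$ be this coordinate just before step $t-1$. Then $p_0>0$, $b_t\geq0$ for $1\leq t\leq N-2$, and $b_{N-1}\geq p_0$. By induction on $t$, all $p_t$ are positive and
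\[
p_t\geq b_t+p_{t-1}\quad(t\geq1),\qquad b_t\geq p_{t-N+1}-p_{t-N}\geq b_{t-N+1}\geq0\quad(t\geq N).
\]
Hence $b_t>0$ whenever $t$ is a positive multiple of $N-1$. Choose such a $t\geq N$ with $t\equiv c\pmod N$, and let $\nu$ be the weight just before step $t-1$. Its coordinates at $c-1$, $c$ and $c+1$ are $p_{t-1}>0$, $b_t>0$ and $b_{t+1}\geq0$, and its $x$-coordinate is nonnegative.
\end{proof}

\subsection{The infinite dimensional algebras}

\begin{proof}[Proof of Theorem~\ref{T:Affine}]
Suppose that $A=\R_\delta$ is graded affine cellular. By definition \cite{KX,KLM}, it has a finite chain of graded ideals whose layers are isomorphic to bimodules $\Delta_\lambda\otimes_{B_\lambda}\Delta_\lambda^\star$. Here $B_\lambda$ is a finitely generated commutative graded algebra, and $\Delta_\lambda$ is a graded $A$-$B_\lambda$-bimodule that is free of finite rank over $B_\lambda$.

Like $A$, each $B_\lambda$ is bounded below and finite dimensional in each degree. After splitting it into graded local factors, we can assume that its finitely generated graded projective modules are free. Let $h_\lambda$ be the graded dimension of $B_\lambda$, and let $d_\lambda(P)\in\Z[q^{\pm1}]$ be the graded rank of $P^\star\otimes_A\Delta_\lambda$. For finitely generated graded projective modules,
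\begin{equation}\label{Eq:AffineCartan}
\dim_qP^\star\otimes_AP'=\sum_\lambda h_\lambda\,d_\lambda(P)\,d_\lambda(P').
\end{equation}

Let $0$ be the affine vertex and take $\Lambda=\Lambda_0$. The vector $f_0v_\Lambda$ generates the adjoint representation of the finite type subalgebra. For each $i\neq0$ choose a word $\bi$ that starts with $0$, descends through roots from the highest root to $\alpha_i$, and ends with $i$. Put $M_i=\R^\Lambda_\delta1_\bi$. If $\bj$ is the word chosen for $j$, then \eqref{Eq:Dim} gives
\[
\dim1_\bi M_j=|a_{ij}| .
\]

The module $\R^\Lambda_{\alpha_0}=\Bbbk$ is the cokernel of $y_1$ acting on $\R_{\alpha_0}$. Apply Proposition~\ref{P:KK}(c) to the remaining letters of $\bi$, none of which is $0$. As $\circ$ is exact and preserves projectives, $M_i$ has a finite graded projective resolution over $A$. Its Euler characteristic is $(1-q^2)p_i$, where $p_i$ is $[A1_\bi]$ plus a $\Z[q^{\pm1}]$-combination of classes $[A1_{\mathbf k}]$ with $k_1\neq0$. These idempotents $1_{\mathbf k}$ kill every $M_j$.

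Compute the graded Euler characteristic of $\Tor^A(M_i^\star,M_j)$ in two ways: by resolving only $M_i$, and by resolving both modules and using \eqref{Eq:AffineCartan}. After cancelling $1-q^2$ we find
\[
\dim_q1_\bi M_j=\sum_\lambda\chi_\lambda(i)\,d_\lambda(p_j),\qquad\text{where }\chi_\lambda(i)=(1-q^2)h_\lambda\,d_\lambda(p_i).
\]
Now $\chi_\lambda(i)$ is the graded Euler characteristic of $\Tor^A(M_i^\star,\Delta_\lambda)$. The algebra $A$ is Noetherian, so $\Delta_\lambda$ is finitely generated. As $M_i$ is finite dimensional and has finite projective dimension, it follows that $\chi_\lambda(i)\in\Z[q^{\pm1}]$.

Set $q=1$, and discard those $\lambda$ for which all $d_\lambda(p_j)$ become zero. For each remaining $\lambda$ the series $(1-q^2)h_\lambda$ is a rational function with a finite value $a_\lambda/b_\lambda\geq0$ at $q=1$, which we write in lowest terms. Since $\chi_\lambda(i)$ specializes to an integer, so does $d_\lambda(p_i)/b_\lambda$. Call this integer $n_\lambda(i)$. Then
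\[
|a_{ij}|=\sum_\lambda a_\lambda b_\lambda\,n_\lambda(i)\,n_\lambda(j).
\]
So $(|a_{ij}|)_{i,j\neq0}$ is the Gram matrix of vectors in some standard lattice $\Z^N$. Changing signs along the bipartition, we obtain simple roots of type $E_6$, $E_7$ or $E_8$ among the vectors of squared length $2$ in $\Z^N$. These vectors form a root system of type $D_N$, all of whose subsystems have components of types $A$ and $D$. This is a contradiction.
\end{proof}

\section{Table of notation and central concepts}

\begin{center}
\begin{tabular}{lll}
\toprule
Name & Symbol & Description\\
\midrule
KLR algebras & $\R_n$, $\R^\Lambda_n$ & Infinite dimensional and cyclotomic versions\\
KLRW algebra & $\W_n$ & Cyclotomic version with red strings\\
Signature, excess & $m$, $\ex$ & Cellularity forces $\ex\geq0$\\
Cover & $T$, $\tilde\Gamma$, $\tilde V$ & The tree, its $\ell$ copies, and the covering module\\
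Nodes & $H$, $\prec$, $\prec'$ & Minuscule posets with row and column reading\\
Basis & $\psi_{ST}$, $y_\lambda$ & Cellular basis and its dotted idempotents\\
Deformation & $\hat\R_n$, $c_x$, $\tau_n$ & Deformed algebra, contents, trace form\\
Knitting numbers & $L_s$ & Coordinates along the bipartite Weyl orbit\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
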